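# CONVEXITY OF CYCLE SPACES AND POSITIVITY OF INCIDENCE DIVISORS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

The applications of cycle spaces rest on two transfer principles (see the survey [B3]). The $n$-convexity of a space should make its space of $n$-cycles holomorphically convex. The ampleness of the normal bundle of a submanifold of codimension $n+1$ should make its incidence divisor positive. Our aim is to prove both principles in the projective setting, with no assumption on Levi forms and none on the way the cycles meet the submanifold.

Here is the setting. For a reduced complex space $U$, let $C_n(U)$ be the space of compact effective $n$-cycles of $U$. The theorems of Andreotti–Norguet [AN], Norguet–Siu [NS] and Barlet [B2] on the holomorphic convexity of $C_n(U)$ all start from the following condition:

**(C1)** $U$ has a smooth exhaustion whose Levi form has at most $n$ non-positive eigenvalues outside a compact set.

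By [AG], this implies:

**(C2)** $\dim H^i(U,\mathcal F)<\infty$ for every $i>n$ and every coherent sheaf $\mathcal F$.

Only the second condition makes sense in algebraic geometry, and the difference between them matters in the basic example. Let $Y$ be a submanifold of codimension $n+1$, with ample normal bundle, in a projective manifold $Z$. Then $Z\setminus Y$ satisfies (C2) for algebraic sheaves [H], but Liu and Wan [LW] have recently shown that it need not satisfy (C1). This leads to a first question.

**[Q1]** Does (C2) alone make $C_n(U)$ holomorphically convex? Is $C_n(U)$ Stein when the groups in (C2) vanish?

For $n=0$ this is classical; see [GH] for the algebraic case.

Now let $(X_s)_{s\in S}$ be a family of $n$-cycles of $Z$. The incidence divisor $\Sigma_Y\subset S$ was constructed in [BMg1] when the sets $|X_s|\cap Y$ are finite, and in [BK] when they are generically finite along $\Sigma_Y$. Barlet and Magnússon [BMg2], [BMg3] transferred positivity from the normal bundle of $Y$ to $\Sigma_Y$, under hypotheses on the position of the cycles along $Y$.

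**[Q2]** Is a multiple of $\Sigma_Y$ free of base points for every projective family, for instance on every normalized component of the Chow variety?

They also posed the following problem, and solved it in many cases, in [BMg3].

**[Q3]** Let $Z$ be a compact connected complex manifold of dimension $n+p$, containing a submanifold of dimension $p-1$ with Griffiths positive normal bundle. Suppose that $Z$ is covered by a family of compact $n$-cycles with compact normal parameter space. Is the algebraic dimension of $Z$ at least $p$?

We obtain the following answers.

**[Q1] has a positive answer for every locally closed analytic or algebraic subspace of a projective space (Theorem 1 in §2).** In particular, the Chow varieties of $n$-cycles of a quasi-projective variety of cohomological dimension at most $n$ are affine.

**[Q2] has a positive answer (Theorem 2 in §3).** We also determine which curves the resulting morphism contracts.

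**[Q3] has a positive answer, even if the normal bundle is only ample (Theorem 3 in §4).** No Kähler hypothesis is needed.

Hartshorne [H] conjectured that a multiple of $Y$ itself moves. This is false in general [FL], and it is open for curves (see [O2]). We do not settle that case. Theorem 2 says that the statement always becomes true when $Y$ is replaced by its incidence divisors. We also leave [Q1] open for spaces with no embedding in a projective space.

In §1 we detect the boundary of the cycle space by means of a cohomology class whose pole moves with the cycle. In §2 we deduce the convexity theorem. In §3 we combine it with the Deligne cohomology approach of [K] and [BK] to prove semi-ampleness. In §4 we treat [Q3]. The Appendix gathers the facts we need on ample normal bundles and on neighbourhoods of algebraic sets.

**Conventions.** A family of cycles of $Z$ over a connected normal space $S$ is given by its graph $X=\sum m_iX_i$ in $S\times Z$. Each projection $\pi:X_i\to S$ is proper and surjective, with fibres of pure dimension $n$ [B1].

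For $\alpha\in H^n(U,\Omega^n_U)$, the function $I_\alpha(X)=\int_X\alpha$ is holomorphic on $C_n(U)$ [BV]. If all the data are algebraic and $S$ is normal, then $I_\alpha$ is regular on $S$. Indeed it is holomorphic, and it is a relative trace over a dense Zariski open set where the cycles can be resolved simultaneously. We ignore powers of $2\pi i$.

## 1. A criterion.

Let $U$ be a reduced locally closed subspace of a projective space $\mathbb P$, satisfying (C2). We treat two cases together. In the *analytic case*, $U$, its coherent sheaves and their cohomology are analytic. In the *algebraic case* they are all algebraic. We write $\Omega$ for the bundle $\Omega^n_{\mathbb P}$ and for its pull-backs.

**Proposition 1.** *Let $X_0$ be an $n$-cycle of $\mathbb P$ whose support is not contained in $U$.*

*a) In the analytic case, for every sequence $X_j\in C_n(U)$ converging to $X_0$, there is $\alpha\in H^n(U,\Omega)$ such that $I_\alpha(X_j)$ is unbounded.*

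*b) In the algebraic case, there is a finite set $F\subset H^n(U,\Omega)$ such that $\sum_{\alpha\in F}|I_\alpha(X_j)|\to\infty$ for every such sequence.*

**Proof.** Take the Chow variety of cycles of $\mathbb P$ having the degree of $X_0$. Blow up the point $X_0$ and resolve the singularities. This gives a smooth projective variety $B$, possibly disconnected, with a family $(X_b)_{b\in B}$. The set $B_\infty=\{b:X_b=X_0\}$ is the support of a divisor. After passing to a subsequence, any sequence as in the statement has the form $X_{b_j}$ with $b_j\to b_0\in B_\infty$. We use the following lemma, proved below.

**Lemma 1.** *Every $b_0\in B_\infty$ has a neighbourhood $B_1$, which is a polydisc in the analytic case and an affine open set in the algebraic case, with the following property. There is a class $\alpha\in H^n(B_1\times U,\Omega)$ such that*
$$\Big|\int_{\{b\}\times X_b}\alpha\Big|\longrightarrow\infty$$
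*whenever $b$, subject to $|X_b|\subset U$, tends to a point of $B_1\cap B_\infty$.*

In the algebraic case $\alpha$ is a finite sum $\sum r_i\otimes\alpha_i$, with $r_i\in\mathcal O(B_1)$ and $\alpha_i\in H^n(U,\Omega)$. Cover $B_\infty$ by finitely many sets $B_1$, and let $F$ consist of all the corresponding $\alpha_i$. This proves b).

In the analytic case, fix a countable locally finite Stein cover of $U$. Let $\mathcal Z$ be the Fréchet space of Čech $n$-cocycles with values in $\Omega$. The class $\alpha$ is represented by a holomorphic map $b\mapsto\alpha(b)$ from $B_1$ to $\mathcal Z$, and each $\int_{X_j}$ is a continuous linear form on $\mathcal Z$. If these forms were pointwise bounded, the Banach–Steinhaus theorem would bound them uniformly on the convergent sequence $\alpha(b_j)$. This contradicts the lemma. ∎

**Proof of Lemma 1.** Let $B_0$ be an affine neighbourhood of $b_0$ on which $B_\infty$ is the zero set of a regular function $t$. Let $\mathcal X\subset B_0\times\mathbb P$ be the support of the graph. Fix a point $x\in|X_0|\setminus U$.

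*1) A moving pole.* Choose a linear subspace $\overline\Lambda$ of codimension $n$ through $x$ which meets $|X_0|$ in a finite set. Choose a hyperplane $\Lambda_\infty$ of $\overline\Lambda$ avoiding this set, and put $\Lambda=\overline\Lambda\setminus\Lambda_\infty$. After shrinking $B_0$, no $X_b$ meets $\Lambda_\infty$. The reduced variety $\Gamma=\mathcal X\cap(B_0\times\Lambda)$ is then finite over $B_0$.

The zero set of $t$ in $\Gamma$ is the disjoint union of the sets $\Gamma_y=\{t=0\}\times\{y\}$, for $y\in|X_0|\cap\Lambda$. Let $\ell$ be a polynomial on $\Lambda$ which vanishes at $x$ and at no other such $y$. By the Nullstellensatz there is an integer $a$ with $\ell^a\in t^2\mathcal O_\Gamma$ along $\Gamma_x$. Put
$$h(b,y)=t(b)-\ell(y)^a .$$
On $\Gamma$ we have $h=t\,(1+O(t))$ near $\Gamma_x$, and $h\ne0$ along the other $\Gamma_y$. So the zeros of $h$ in $\Gamma\setminus\Gamma_x$ form a Zariski closed subset of $\Gamma$ disjoint from $\{t=0\}$. We remove its image from $B_0$.

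Consider the Zariski open set
$$\mathcal V=(B_0\times\mathbb P)\setminus\big((B_0\times\Lambda_\infty)\cup\{(b,y)\in B_0\times\Lambda:h(b,y)=0\}\big).$$
It contains $\mathcal X\cap(B_0\times U)$, because $x\notin U$.

The fundamental class of $\Lambda$ is a section of the local cohomology sheaf $\mathcal H^n_\Lambda(\Omega)$ on $\mathbb P\setminus\Lambda_\infty$, killed by the ideal of $\Lambda$. We pull it back to $\mathcal V$, multiply it by $h^{-k}$ and forget the support. This gives classes $\xi_k\in H^n(\mathcal V,\Omega)$ for $k\geq1$. If $|X_b|\subset U$, then $t(b)\neq0$ and
$$\int_{\{b\}\times X_b}\xi_k=\sum_{y\in X_b\cdot\Lambda}h(b,y)^{-k}=t(b)^{-k}\big(\mu+o(1)\big)\tag{1}$$
as $b$ tends to a point of $\{t=0\}$. Here $\mu\geq1$ is the multiplicity of $x$ in $X_0\cdot\Lambda$.

*2) Extension to $B_1\times U$.* On $B_0\times\mathbb P$, choose a resolution
$$\cdots\to\mathcal F_2\to\mathcal F_1\to\mathcal O$$
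of $\mathcal O_{\mathcal X}$ in which each $\mathcal F_i$ is a finite sum of line bundles $\mathcal O_{\mathbb P}(-e)$. Tensor it with $\Omega$ and restrict it to $B_1\times U$. Call the result $K^\bullet$, with $K^0=\Omega$.

The complex $K^\bullet$ is exact outside $\mathcal X\cap(B_1\times U)$, which is contained in $\mathcal V$. Hence $\xi_k$ defines a class $\overline\xi_k\in\mathbb H^n(B_1\times U,K^\bullet)$. Integration over $\{b\}\times X_b$ is defined on this group through $K^\bullet\to\Omega\otimes\mathcal O_{\mathcal X}$, and (1) holds for $\overline\xi_k$. We have an exact sequence
$$H^n(B_1\times U,\Omega)\to\mathbb H^n(B_1\times U,K^\bullet)\to M=\mathbb H^n(B_1\times U,K^\bullet/K^0).$$
Since $B_1\times U$ has finite cohomological dimension, $M$ has a finite filtration whose graded pieces are subquotients of the groups
$$H^{n+i}(B_1\times U,\mathcal F_i\otimes\Omega),\qquad i\geq1.\tag{2}$$

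In the algebraic case, take $B_1=B_0$ and $R=\mathcal O(B_0)$. In the analytic case, pass to the limit over polydiscs $B_1$ centred at $b_0$, and let $R$ be the ring of holomorphic germs at $b_0$. In both cases $R$ is noetherian.

The groups (2) are then finite sums of modules $R\otimes H^{n+i}(U,\Omega(-e))$, by the Künneth formula. In the analytic case this formula holds for the following reason. By (C2), the differentials of the Čech complex of $U$ arriving in degrees $>n$ have closed range. Moreover the completed tensor product with the nuclear space $\mathcal O(B_1)$ is exact on Fréchet spaces.

By (C2), $M$ is therefore a noetherian $R$-module. So there are $m\geq1$ and $r_k\in R$ such that
$$\overline\xi_m+\sum_{1\le k<m}r_k\overline\xi_k$$
maps to zero in $M$. This class comes from some $\alpha\in H^n(B_1\times U,\Omega)$. By (1), the integral of $\alpha$ is $t^{-m}(\mu+o(1))$. ∎

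## 2. The convexity theorem.

Let $C_{n,d}(U)$ denote the space of cycles of degree $d$ contained in $U$.

**Theorem 1.** *Let $U$ be a reduced locally closed analytic or algebraic subspace of $\mathbb P$, satisfying (C2) in the corresponding category.*

*1) The space $C_n(U)$ is holomorphically convex.*

*2) In the algebraic case, for each $d$, finitely many integrals $I_\alpha$ define a proper map $C_{n,d}(U)\to\mathbb C^k$.*

*3) If the groups in (C2) vanish, then $C_n(U)$ is Stein. In the algebraic case each $C_{n,d}(U)$ is then an affine variety.*

**Proof.** 1) Take a sequence in $C_n(U)$ with no convergent subsequence. We need a holomorphic function which is unbounded on it. If the degrees are unbounded, the degree is such a function. Otherwise a subsequence converges to a cycle of $\mathbb P$ not contained in $U$, and Proposition 1 applies.

2) Let $\mathcal C$ be the normalization of the closure of $C_{n,d}(U)$ in the Chow variety of $\mathbb P$. Let $\mathcal C^\circ\subset\mathcal C$ be the open set of cycles contained in $U$. For a finite set $F\subset H^n(U,\Omega)$, let $I_F:\mathcal C^\circ\to\mathbb C^F$ be the associated morphism.

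Let $D_F$ be the set of points of $\mathcal C\setminus\mathcal C^\circ$ which are limits of sequences on which $I_F$ is bounded. It is constructible, being the projection of the boundary of the graph of $I_F$ in $\mathcal C\times\mathbb C^F$. The map $I_F$ is proper exactly when $D_F$ is empty.

The space $H^n(U,\Omega)$ has a countable spanning set. Let $F_k$ consist of its first $k$ elements. The sets $D_{F_k}$ decrease, and their intersection is empty by Proposition 1 b). Their closures stabilize. If the stable closure were not empty, a very general point of one of its components would lie in every $D_{F_k}$. Hence some $D_{F_k}$ is empty.

3) Let $X\neq X'$ be two cycles, and let $\Gamma_1,\dots,\Gamma_r$ be the components of $\Xi=|X|\cup|X'|$. Consider the maps
$$H^n(U,\Omega)\to H^n(\Xi,\Omega)\to\bigoplus_iH^n(\Gamma_i,\Omega)\xrightarrow{\ \int\ }\mathbb C^r.$$
The first is surjective by hypothesis. The second is surjective because the cokernel of $\mathcal O_\Xi\to\bigoplus\mathcal O_{\Gamma_i}$ is supported in dimension $<n$. The third is surjective because each $\Gamma_i$ has positive degree. So the functions $I_\alpha$ separate points, and $C_n(U)$ is Stein by 1).

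In the algebraic case, the proper morphism of 2) has compact Stein fibres, so it is finite. Thus $\mathcal C^\circ$ is affine, and so is $C_{n,d}(U)$ by Chevalley's theorem. ∎

Together with Appendix I.A, this gives the following statement. It applies in particular to the examples of [LW].

**Corollary.** *Let $Y$ be a submanifold of codimension $n+1$, with ample normal bundle, in a projective manifold $Z$. Then $C_n(Z\setminus Y)$ is holomorphically convex.*

## 3. Semi-ampleness of the incidence divisor.

We now consider the following situation. The manifold $Z$ is projective, $Y\subset Z$ is a closed submanifold of pure codimension $n+1$ with ample normal bundle $N$, and $U=Z\setminus Y$.

To a family of $n$-cycles with graph $X\subset S\times Z$ we attach the divisor class $\pi_*(X\cdot Y)$. Here $X\cdot Y$ is the refined intersection product of [F, ch. 6].

**Theorem 2.** *Let $(X_s)_{s\in S}$ be any family of $n$-cycles of $Z$, parametrized by a normal projective variety.*

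*1) There are a normal projective variety $S'$, a surjective morphism $q:S\to S'$ with connected fibres, and an ample line bundle $L'$ on $S'$, such that $\pi_*(X\cdot Y)$ is the class of $q^*L'$.*

*2) An irreducible curve $T\subset S$ is contracted by $q$ if and only if every $(n+1)$-dimensional component of $\bigcup_{s\in T}|X_s|$ is disjoint from $Y$.*

*3) Suppose that the general $X_s$ is disjoint from $Y$. Then $\Sigma_Y=\pi_*(X\cdot Y)$ is an effective Cartier divisor with support $\{s:|X_s|\cap Y\neq\emptyset\}$, and a multiple of $\Sigma_Y$ is free of base points.*

Under the hypotheses of [BK], $\Sigma_Y$ is the divisor constructed there, since the two have the same underlying Weil divisor.

We assume until the last step of the proof that $S$ is smooth. Then $\pi_*(X\cdot Y)$ defines a line bundle $L$. It is additive in the family and compatible with base change between projective manifolds.

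The degree of $L$ on a curve $T$ is the intersection number of $Y$ with the effective $(n+1)$-cycle swept out over $T$. By Appendix I.B, $L$ is nef, and $L\cdot T=0$ exactly when $T$ satisfies the condition in 2).

We first contract these curves. We then check the Nakai–Moishezon criterion on the quotient.

**Proposition 2.** *There is a holomorphic surjection with connected fibres $q:S\to S'$, onto a normal compact complex space, which contracts exactly the curves of $L$-degree zero. Moreover $L=q^*L'$ for a line bundle $L'$ on $S'$.*

**Proof.** Write $X_s=X_s^Y+R_s$, where $X_s^Y$ collects the components which meet $Y$. Let $\mathcal C$ be the Chow variety of $n$-cycles of $Z$ of degree at most $\deg X_s$, including the zero cycle. By Theorem 1 there are classes $\alpha_1,\dots,\alpha_k\in H^n(U,\Omega^n_U)$ such that $I=(I_{\alpha_1},\dots,I_{\alpha_k})$ is proper on $\mathcal C\cap C_n(U)$.

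*1) The fibres.* Let $P$ be the normalization of
$$\{(s,X',R)\in S\times\mathcal C\times\mathcal C:\ X_s=X'+R\}.$$
It is finite over $S$. On the open set $P^\circ$ where $|R|\subset U$, we have a proper morphism
$$\Psi=(X',I(R)):P^\circ\to\mathcal C\times\mathbb C^k .$$
The set
$$\Phi(s)=\{s'\in S:\ X_{s'}^Y=X_s^Y,\ I(R_{s'})=I(R_s)\}$$
is the image in $S$ of a fibre of $\Psi$. So it is closed and algebraic. Let $F(s)$ be its connected component through $s$. These sets form a partition of $S$.

Every curve in $F(s)$ has $L$-degree zero. Conversely, along a curve of $L$-degree zero the cycle $X_s^Y$ is constant, and $I(R_s)$ is holomorphic, hence constant. So $F(s)$ is the set of points joined to $s$ by chains of curves of $L$-degree zero.

*2) The relation $s'\in F(s)$ is closed.* Fix an ample class $H$ on $S$. The sum of the degrees of the components of $F(s)$ is bounded, since this holds for the fibres of $\Psi$.

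Let $s_j'\in F(s_j)$, with $s_j\to s$ and $s_j'\to s'$. After passing to a subsequence, the components of $F(s_j)$ converge as cycles. The union of the supports of the limits is connected and contains $s$ and $s'$.

Since $L$ is nef, each component $G$ of dimension $e\geq1$ of a limit cycle satisfies $L\cdot H^{e-1}\cdot G=0$. Every curve in $G$ is a component of a complete intersection of multiples of $H$ in $G$, so it has $L$-degree zero. Hence $s'\in F(s)$.

*3) Each $F=F(s_0)$ is the zero set of finitely many holomorphic functions on a neighbourhood of $F$.* Put
$$G=|X^Y_{s_0}|,\qquad K=\bigcup_{s\in F}|R_s| .$$
The set $K$ is compact, algebraic and contained in $U$. It therefore contains no component of $G$. For $s$ close to $F$, the cycle $X_s$ lies in any prescribed neighbourhood of $G\cup K$.

Let $\Gamma$ be a component of $X^Y_{s_0}$, with multiplicity $m$. Around a general point of $\Gamma$, choose a coordinate polydisc $\Delta'\times\Delta''$ whose closure meets $G\cup K$ exactly in $\overline{\Delta'}\times\{0\}$. For $s$ near $F$, the cycle $X_s$ induces a branched covering of $\Delta'$ of degree $m$.

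Take the elementary symmetric functions of the $\Delta''$-coordinates on the sheets, evaluated at points of $\Delta'$. They are holomorphic in $s$ and vanish on $F$. If they all vanish at $s$, then $X_s\geq m\Gamma$. On a smaller neighbourhood of $F$, finitely many of them have the same zero set.

Doing this for each $\Gamma$, we get finitely many functions vanishing on $F$, at whose common zeros $X_s-X^Y_{s_0}$ is effective. By continuity this difference lies close to $K$ when $s$ is close to $F$. It is then equal to $R_s$.

By Appendix II, there are classes $\beta_i$ of type $(n,n)$ on a neighbourhood of $G\cup K$ which equal $\alpha_i$ near $K$ and vanish near $G$. We add the functions $\int_{X_s}\beta_i-I_{\alpha_i}(R_{s_0})$ to our list. The common zeros near $F$ now lie in $\Phi(s_0)$, hence in $F$.

*4) The bundle $L$ is trivial on a neighbourhood of $F$.* Let $c(Y)\in H^{2n+2}(Z,\mathbb Z(n+1)_{\mathcal D})$ be the class of $Y$ in Deligne cohomology. Let $\widetilde X_i$ be a resolution of $X_i$, with projections $\pi_i$ to $S$ and $f_i$ to $Z$. The cycle class commutes with pull-back and proper push-forward [EV], [J]. Hence
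$$L=\sum m_i\,\pi_{i*}f_i^*c(Y)\quad\text{in }H^2(S,\mathbb Z(1)_{\mathcal D})=\operatorname{Pic}S .$$
These operations commute with restriction to classical open sets (see [BK, Appendix I]). The class $c(Y)$ vanishes on $U$, hence near $K$. By Appendix II it vanishes near $G\cup K$. So $L$ is trivial near $F$.

*5) The quotient.* By 3) and 4), $F$ has a neighbourhood $S_0$ on which $L$ is trivial, with a proper holomorphic map $g$ from $S_0$ to a ball such that $g^{-1}(0)=F$. Let $S_0\to S_0'$ be the Stein factorization of $g$.

Its fibres are connected projective sets on which $L$ is trivial, so each lies in some $F(s)$. Conversely, if $F(s)\subset S_0$, then $g$ is constant on $F(s)$, so $F(s)$ is one of these fibres. By 2), the points $s$ with $F(s)\subset S_0$ form an open neighbourhood of $F$.

Let $q:S\to S'$ be the topological quotient by the sets $F(s)$. It is Hausdorff by 2). We have just seen that $(S',q_*\mathcal O_S)$ is locally isomorphic to the normal spaces $S_0'$. Finally $L'=q_*L$ is a line bundle with $q^*L'=L$, by 4). ∎

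**Proposition 3.** *Consider a family over a connected projective manifold $V$ of dimension $k\geq1$. Suppose that $L\cdot T>0$ for every irreducible curve $T$ meeting some fixed dense Zariski open subset of $V$. Then $L^k>0$.*

**Proof.** We may replace $V$ by any smooth birational model dominating it. It is enough to prove the following claim.

$(*)$ *After such a replacement, there are a non-constant morphism $\psi$ from $V$ to a projective space and $\varepsilon>0$ such that $L-\varepsilon M$ is pseudo-effective, where $M=\psi^*\mathcal O(1)$.*

Indeed, let $a=\dim\psi(V)$. Since $L$ and $M$ are nef, $L^k\geq\varepsilon^aM^aL^{k-a}$. The right-hand side is positive if $a=k$. Otherwise it is positive by induction on $k$, applied to the components of a general fibre of $\psi$.

Each component of the graph contributes a nef class to $L$, and one of these classes is not numerically trivial. To prove $(*)$ we may therefore assume that $X$ is irreducible, keeping only the hypothesis $L\not\equiv0$. In particular the family is not constant.

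We use the notation of Appendix I. For a family $D$ of cycles of $Y$ or of $E$, let $\lambda(D)$ be the pull-back of the hyperplane class by the Chow map, taken with respect to $A$ or to $\eta$. Its degree on a curve is the degree of the cycle swept out over that curve.

If $X\subset V\times Y$, then $L=\pi_*(c_{n+1}(N)\cap X)$. So $L-c\lambda(X)$ is nef by Appendix I.B, and $(*)$ holds.

Otherwise let $X'\subset V\times Z'$ be the strict transform of $X$, and let $D=E\cdot X'$. This is an effective cycle of dimension $k+n-1$ on $V\times E$. The excess intersection formula [F, Th. 6.3] gives
$$\pi_*(X\cdot Y)=\pi_*\big(c_n(Q)\cap D\big).\tag{3}$$
Write $D=D_h+D_v$, where $D_h$ collects the components dominating $V$. After blowing up $V$, we may assume that $D_h$ is a family of $(n-1)$-cycles of $E$. By Appendix I.B,
$$L\equiv(\text{a nef class})+c\,\lambda(D_h)+\Delta ,$$
where $\Delta$ is an effective divisor whose support is the divisorial part of $\pi(|D_v|)$.

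If the family $D_h$ is not constant, $(*)$ follows. So suppose $D_h=V\times\Xi$, and put $V^*=V\setminus\pi(|D_v|)$. It suffices to find a non-constant regular function on $V^*$. Its polar divisor is bounded by a multiple of $\Delta$, so the associated pencil proves $(*)$.

*First case: $\Xi=0$.* Then $V^*$ is the set of $s$ with $|X_s|\subset U$. It differs from $V$ because $L\not\equiv0$. The proper morphism $V^*\to\mathbb C^{k'}$ given by Theorem 1 is therefore not constant.

*Second case: $\Xi\neq0$.* Fix $p\in|\Xi|$. On an affine neighbourhood $Z_0$ of $p$ in $Z'$, choose regular functions $z=(z_1,\dots,z_n)$ such that $z_1$ is an equation of $E$ and $\{z=0\}\cap|\Xi|\cap Z_0=\{p\}$.

Let $\operatorname{Spec}R\subset V^*$ be an affine open set. Let $\mathcal B$ be the $z$-adic completion of the ring of $X'\cap(\operatorname{Spec}R\times Z_0)$. The subscheme $z=0$ has support $\operatorname{Spec}R\times\{p\}$, so $\mathcal B$ is finite over $R[[z]]$. The completed local rings of $\mathcal B$ at closed points are those of $X'$, so they are equidimensional of dimension $k+n$. Hence every minimal prime of $\mathcal B$ lies over $(0)\subset R[[z]]$.

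For $g\in\mathcal O(Z_0)$, let $\chi_g$ be the characteristic polynomial of multiplication by $g$ on $\mathcal B\otimes\operatorname{Frac}R[[z]]$. Its coefficients lie in the normal ring $R[[z]]$, and $\chi_g(g)$ is nilpotent in $\mathcal B$. The construction commutes with shrinking $\operatorname{Spec}R$. So the coefficients of these power series are regular functions on $V^*$.

Suppose they are all constant. Then the elements $\chi_g(g)$ generate an ideal $J\subset\widehat{\mathcal O}_{Z',p}$ which does not depend on the parameter. The quotient by $J+(z)$ is artinian, so the quotient by $J$ has dimension at most $n$.

For $s\in V^*$, every component through $p$ of the fibre $X'_s$ has dimension at least $n$, and its formal germ is annihilated by $J$. Its formal branches are thus among the finitely many components of $J$. So only finitely many such components occur. One of them, say $\Gamma$, lies in $X'_s$ for a dense set of $s$. Then $X'=V\times\Gamma$ and the family is constant, which is a contradiction. ∎

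**Proof of Theorem 2.** The space $S'$ of Proposition 2 is Moishezon. Let $V'\subset S'$ be an irreducible subvariety of dimension $k\geq1$. Choose a projective manifold $V$ with a morphism to $S$ such that $V\to V'$ is surjective and generically finite. The induced family satisfies the hypothesis of Proposition 3, so $L'^k\cdot V'>0$.

The Nakai–Moishezon criterion holds for proper algebraic spaces, hence for Moishezon spaces [Ko, Th. 3.11]. So $L'$ is ample. This proves 1) and 2) when $S$ is smooth.

If $S$ is only normal, apply this to a resolution $\widetilde S\to S$. The family is constant on its fibres, which are connected. So the contraction of $\widetilde S$ factors through $S$, and 1) and 2) follow by push-forward.

For 3), the class $\pi_*(X\cdot Y)$ is a Weil divisor supported on the incidence set, and it is Cartier by 1). By (3) and Appendix I.B, each divisorial component of the incidence set has a positive coefficient. There is no component of higher codimension. Indeed, near a general point of such a component the integrals $I_\alpha$ would be bounded by normality, contrary to Theorem 1. ∎

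**Corollary.** *Assume that $S$ is finite over the Chow variety of $Z$, and put $L=q^*L'$.*

*a) If $Y$ meets every $(n+1)$-dimensional subvariety of $Z$, then $L$ is ample.*

*b) In the situation of 3), suppose that for each $s\in|\Sigma_Y|$ all the components of $X_s$ meet $Y$. Then $\Sigma_Y$ has ample normal bundle.*

*c) If the fibres of $q$ have dimension at most $e$, then for every coherent sheaf $\mathcal F$ we have $H^i(S,\mathcal F\otimes L^m)=0$ for $i>e$ and $m\gg0$.*

**Proof.** By 2), the map $q$ is finite in case a), and finite on $\Sigma_Y$ in case b). Statement c) follows from the Leray spectral sequence and Serre's vanishing theorem on $S'$. ∎

**Example.** Ampleness of $N$ cannot be weakened to nefness. Take $n=0$, and let $S=Z$ be a surface containing a curve $Y$ whose normal bundle has degree zero and is not torsion. Then $\Sigma_Y=Y$ has no moving multiple.

## 4. Algebraic dimension.

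In this section $Z$ is any compact connected complex manifold. As before, $Y\subset Z$ is a non-empty closed submanifold of pure codimension $n+1$ with ample normal bundle.

**Theorem 3.** *Let $S\subset C_n(Z)$ be a compact irreducible analytic set whose general member is reduced and irreducible. If at least one member of $S$ meets $Y$, then $S$ is Moishezon.*

Following [BMg1] and [BMg3], we integrate meromorphic cohomology classes. Let $Z'$ be the blow-up of $Z$ along $Y$, with exceptional divisor $E$, and put
$$\mathcal H=\varinjlim_jH^n\big(Z',\Omega^n_{Z'}(jE)\big).$$
The next statement is an analogue of Lemma 1 which needs no projective embedding. It imposes no condition on the dimension of $|X_0|\cap Y$.

**Proposition 4.** *Let $(X_t)$ be a family of $n$-cycles over a disc $D$, such that $X_t$ meets $Y$ exactly when $t=0$. Then there is $\alpha\in\mathcal H$ such that $I_\alpha(X_t)$ is unbounded near $0$.*

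**Proof.** Let $\mathcal X\subset D\times Z'$ be the closure of the support of the graph over $D\setminus\{0\}$, and let $\mathcal I$ be its ideal. The divisor $E$ cuts out on $\mathcal X$ a non-empty union of components of the central fibre. Let $x$ be a point of one of these components at which the reduced central fibre is smooth. Near $(0,x)$, the function $t$ and the equation of $E$ have the same zeros on $\mathcal X$. So $t^{-k}$ is a local section of $\mathcal O_{\mathcal X}(jE)$ for $j$ large.

Let $\Lambda\subset Z'$ be a small submanifold of codimension $n$ which meets the central fibre only at $x$. For $D$ small, $\mathcal X\cap(D\times\Lambda)$ is finite over $D$, hence closed in $\mathcal X$. Restrict the fundamental class of $\Lambda$ to $\mathcal X$ and multiply it by $t^{-k}$. By excision we obtain
$$\xi_k\in H^n\big(\mathcal X,\Omega^n_{Z'}(jE)|_{\mathcal X}\big),\qquad\int_{X_t}\xi_k=\mu\,t^{-k},$$
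with $\mu\geq1$.

Let $R$ be the ring of holomorphic germs at $0\in D$. Passing to the limit over $j$ and over smaller discs gives an exact sequence
$$R\otimes\mathcal H\to\varinjlim H^n\big(\mathcal X,\Omega^n_{Z'}(jE)|_{\mathcal X}\big)\to\varinjlim H^{n+1}\big(D\times Z',\mathcal I\otimes\Omega^n_{Z'}(jE)\big).$$
The last module is finitely generated over $R$, by Appendix I.A. So some class $\xi_m+\sum_{1\le k<m}r_k\xi_k$ comes from a finite sum $\sum a_i\otimes\alpha_i$. Then
$$\sum a_i(t)\,I_{\alpha_i}(X_t)=\mu\,t^{-m}(1+O(t)),$$
and one of the $I_{\alpha_i}$ is unbounded. ∎

**Proof of Theorem 3.** Let $X\subset S\times Z$ be the graph.

*First case: every member meets $Y$.* Here we use Campana's jet argument [C]. Let $W$ be a component of $X\cap(S\times Y)$ which maps onto $S$. To $(s,y)\in W$ associate the quotient of $\mathcal O_{Z,y}/\mathfrak m_y^{k+1}$ defined by the fibre of $X$ over $s$. These quotients form a coherent sheaf on $W$. They define a meromorphic map $\varphi_k$ from $W$ to a Grassmann bundle over $Y$, which is a projective manifold.

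Each $\varphi_k$ determines $\varphi_{k-1}$. If the ranks stayed smaller than $\dim W$, all the $\varphi_k$ would be constant along some germ of curve through a very general point of $W$. Along this germ, $y$ and the formal germ of $X_s$ at $y$ would be constant. Then the irreducible cycle $X_s$ would be constant too, which is absurd. So $W$ is Moishezon, and so is its image $S$.

*Second case: the general member is disjoint from $Y$.* Choose a smooth bimeromorphic model $V\to S$ with two properties. The strict transform $X'\subset V\times Z'$ of the graph is equidimensional over $V$ [Hi]. The algebraic reduction $\psi:V\to B$ is holomorphic, with connected fibres and smooth projective base. Let $\Sigma\subset V$ be the incidence set.

For $\alpha\in\mathcal H$, the function $I_\alpha$ is meromorphic on $V$. Indeed, represent $\alpha$ by a smooth form with values in $\mathcal O(jE)$. Let $t\ne0$ be a local holomorphic function on $V$ vanishing on $\Sigma$. On $X'$, some power $t^a$ is divisible by the $j$-th power of the equation of $E$. The volumes of the fibres of $X'$ are bounded, so $t^aI_\alpha$ is locally bounded.

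Let $P$ be a general fibre of $\psi$. It is smooth and connected, and it is not contained in $\Sigma$. Every $I_\alpha$ comes from $B$, and $\psi$ is a submersion along $P$, so every $I_\alpha$ is constant on $P\setminus\Sigma$. Proposition 4, applied to discs in $P$, shows that $P\cap\Sigma=\emptyset$.

Suppose $\dim P>0$. Let $\mathcal W\subset B\times Z$ be the image of the graph. Its general fibre over $B$ is $\bigcup_{s\in P}|X_s|$. This set has dimension $w\geq n+1$ and is disjoint from $Y$. Flattening $\mathcal W\to B$ gives a family of $w$-cycles $(W_b)$ over a compact connected manifold. Since $\Sigma\neq\emptyset$, one member $W_0$ meets $Y$.

Let $Y_1\subset Y$ be a smooth intersection of $w-n-1$ very ample divisors. It has codimension $w$ in $Z$, and its normal bundle is ample, being an extension of ample bundles. Since $\dim(|W_0|\cap Y)\geq w-n-1$, the cycle $W_0$ meets $Y_1$. By Appendix I.B applied to $Y_1$, we get $Y_1\cdot W_0>0$. But $W_0$ is homologous to a general $W_b$, which is disjoint from $Y_1$.

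This contradiction shows that $\dim P=0$. Hence $S$ is Moishezon. ∎

We can now answer [Q3].

**Corollary.** *If $Z$ is covered by an analytic family of compact $n$-cycles with compact parameter space, then the algebraic dimension of $Z$ is at least $\dim Z-n=\dim Y+1$.*

**Proof.** Choose an irreducible component of the graph which maps onto $Z$. Resolve it, take the Stein factorization of its map to the parameter space, and flatten. This gives a compact irreducible analytic set $S\subset C_n(Z)$ whose members cover $Z$ and are generically reduced and irreducible.

Some member meets $Y$, so $S$ is Moishezon by Theorem 3. Let $V\to S$ be a smooth projective model. Sending a general $z\in Z$ to the cycle $V_z=\{s\in V:z\in|X_s|\}$ defines a meromorphic map from $Z$ to a Chow variety of $V$. Its general fibre through $z$ is contained in $|X_s|$ for $s\in V_z$, so it has dimension at most $n$. The image is therefore a projective variety of dimension at least $\dim Z-n$. ∎

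---

## Appendix

### I. Ample normal bundles.

Let $Y$ be a closed submanifold of codimension $n+1$, with ample normal bundle $N$, in a compact manifold $Z$. Then $Y$ is projective. Let $\sigma:Z'\to Z$ be the blow-up of $Y$. Its exceptional divisor $E$ is the bundle of lines in $N$. Put $Q=\sigma^*N/\mathcal O_E(E)$, a bundle of rank $n$ on $E$. Fix a very ample class $A$ on $Y$, and an integer $a$ such that $\eta=aA-E|_E$ is very ample on $E$.

#### A. Finiteness.

Part a) below is due to Hartshorne [H, ch. III]. The approach through the blow-up is that of [O1].

**Lemma 2.** *a) If $Z$ is projective, then $Z\setminus Y$ satisfies (C2) in the algebraic category.*

*b) Let $D$ be a disc and $\mathcal F$ a torsion-free coherent sheaf on $D\times Z'$. For $i>n$, the module $\varinjlim_jR^i\mathrm{pr}_{D*}\big(\mathcal F(jE)\big)_0$ is finitely generated over $\mathcal O_{D,0}$.*

**Proof.** For a line bundle $M$ on $Y$ and $j>n$,
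$$H^i\big(E,\sigma^*M(jE)\big)=H^{i-n}\big(Y,M\otimes\det N\otimes\operatorname{Sym}^{j-n-1}N\big).$$
This vanishes for $i>n$ and $j\gg0$, because $N$ is ample. Every coherent sheaf on $E$ is a quotient of a finite sum of negative powers of $\eta$, and the same holds on $D\times E$ near $\{0\}\times E$. Descending induction on $i$ extends the vanishing to all these sheaves.

Now use the exact sequence
$$0\to\mathcal F((j-1)E)\to\mathcal F(jE)\to\mathcal F(jE)|_E\to0 .$$
In degrees $i>n$ the transition maps are surjective for $j\gg0$. Grauert's coherence theorem then gives b).

For a), extend a coherent sheaf on $Z\setminus Y$ to a sheaf $\mathcal F$ on $Z'$ with no sections supported in $E$. The same argument applies to $H^i(Z\setminus Y,\mathcal F)=\varinjlim_j H^i(Z',\mathcal F(jE))$. ∎

#### B. Positivity.

The next lemma is a uniform version of the positivity theorem of Fulton and Lazarsfeld [FL].

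**Lemma 3.** *There is $c>0$ such that*

- $c_{n+1}(N)\cdot W\geq c\,A^{n+1}\cdot W$ *for every effective $(n+1)$-cycle $W$ of $Y$;*
- $c_n(Q)\cdot W\geq c\,\eta^n\cdot W$ *for every effective $n$-cycle $W$ of $E$.*

*Consequently $Y\cdot W\geq0$ for every effective $(n+1)$-cycle $W$ of $Z$, with equality exactly when $|W|\cap Y=\emptyset$.*

**Proof.** Choose a rational $\varepsilon>0$ such that $N_\varepsilon=N\langle-\varepsilon A\rangle$ is nef. Then $Q_\varepsilon=Q\langle-\varepsilon A\rangle$ is nef too. The Chern classes of a nef twisted bundle are non-negative on effective cycles [L, Th. 8.2.1]. The first inequality follows from
$$c_{n+1}(N)=\sum_i\varepsilon^iA^ic_{n+1-i}(N_\varepsilon).$$

For the second, put $\theta_i=A^ic_{n-i}(Q_\varepsilon)\cdot W$ and $d_i=A^i\eta^{n-i}\cdot W$. Then $\theta_i\geq0$ and $c_n(Q)\cdot W=\sum\varepsilon^i\theta_i$. By Whitney's formula,
$$c_j(Q_\varepsilon)=\eta^j+\sum_{l\geq1}\gamma_{j,l}\,\eta^{j-l},\qquad\gamma_{j,l}\in H^{2l}(Y,\mathbb R).$$
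On effective $l$-cycles of $Y$, each $\gamma_{j,l}$ is bounded in absolute value by a fixed multiple of $A^l$. Hence $d_i\leq\theta_i+C\sum_{l>i}d_l$, with $C$ independent of $W$. Descending induction on $i$ bounds $d_0$ by a fixed multiple of $c_n(Q)\cdot W$.

Finally, let $W\subset Z$ be irreducible of dimension $n+1$. If $W\subset Y$, then $Y\cdot W=c_{n+1}(N)\cdot W$. Otherwise $Y\cdot W=c_n(Q)\cdot(E\cdot W')$, where $W'$ is the strict transform of $W$. The last assertion follows. ∎

### II. Cohomology near an algebraic set.

Let $Z$ be a projective manifold. For a compact set $\Theta\subset Z$, we write $H^i(\Theta,\cdot)$ for the limit of the cohomology groups of the classical open neighbourhoods of $\Theta$.

**Lemma 4.** *Let $G,K\subset Z$ be closed algebraic sets with $\dim G\leq n$ and $\dim(G\cap K)\leq n-1$. Then:*

*a) the map $H^n(G\cup K,\Omega_Z^n)\to H^n(G,\Omega_Z^n)\oplus H^n(K,\Omega_Z^n)$ is surjective;*

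*b) the map $H^{2n+2}(G\cup K,\mathbb Z(n+1)_{\mathcal D})\to H^{2n+2}(K,\mathbb Z(n+1)_{\mathcal D})$ is injective.*

**Proof.** A projective set $\Theta$ of dimension $e$ is covered by $e+1$ affine open sets. These sets and their intersections have bases of Stein neighbourhoods in $Z$ [S]. Hence $H^i(\Theta,\Omega^p_Z)=0$ for $i>e$. Also $H^i(\Theta,\mathbb Z)=0$ for $i>2e$.

In particular $H^n(G\cap K,\Omega^n_Z)=0$, and a) follows from the Mayer–Vietoris sequence.

The complex $\mathbb Z(n+1)_{\mathcal D}$ has $\mathbb Z$ in degree $0$ and $\Omega^p_Z$ in degree $p+1$, for $0\le p\leq n$. The vanishing above therefore gives
$$H^{2n+2}(G,\mathbb Z(n+1)_{\mathcal D})=0,\qquad H^{2n+1}(G\cap K,\mathbb Z(n+1)_{\mathcal D})=0 .$$
The Mayer–Vietoris sequence now gives b). ∎
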